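\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\C}{\mathbb C}

\begin{document}

\parskip 2pt

\title{A note on double points, twists and \lowercase{h}-cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schwartz's theorem bounding the complexity of the h-cobordism associated to a reflection by the double points of an immersed sphere. The sphere is cut into two embedded disks. One disk determines a cancelling pair of handles, and the other determines a twist by which the handles are reglued. The same argument covers classes of square $\pm1$ and $\pm2$.
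\end{abstract}

\maketitle

\section{Introduction}

Every isometry of the intersection form of a closed, simply-connected $4$-manifold\footnote{All manifolds are smooth and oriented.} $X$ is induced by an h-cobordism from $X$ to itself, by Wall \cite{wall2}. Simply-connected $5$-dimensional h-cobordisms are topologically trivial by Freedman \cite{freedman}, but Donaldson \cite{donaldson} showed that they can be smoothly non-trivial. Morgan and Szab\'o \cite{ms} measured this failure by a \emph{complexity} (Definition \ref{complexity}), and proved that it is unbounded on the h-cobordisms associated to reflections. Ladu \cite{ladu} has since found h-cobordisms of arbitrarily large complexity between non-diffeomorphic closed manifolds.

In the other direction, Schwartz \cite{schwartz} bounded the complexity of the reflection in a class $\sigma$ from above, using the least number $c_\sigma$ of double points of an immersed sphere representing $\sigma$. She deduced that manifolds homeomorphic to rational surfaces contain characteristic classes with $c_\sigma$ arbitrarily large. The purpose of this note is to simplify the proof of her bound.

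\begin{theorem}[Schwartz]\label{main}
Suppose that $\sigma\in H_2(X)$ has $d=|\sigma^2|\in\{1,2\}$. Then the h-cobordism from $X$ to itself that corresponds to the reflection $\rho_\sigma$ has complexity at most $4c_\sigma/d$, that is, at most
\begin{enumerate}[(i)]
\item $2c_\sigma$ if $\sigma^2=\pm2$, and
\item $4c_\sigma$ if $\sigma^2=\pm1$.
\end{enumerate}
\end{theorem}

The bounds are stated in \cite{schwartz} as $2c_\sigma+1$ and $4c_\sigma+1$. Since complexity is always even, the two statements are equivalent.

Schwartz builds the h-cobordism from a $2$-handle and a $3$-handle, glued by a diffeomorphism of $X\# S^2\times S^2$, with the stabilization performed away from the immersed sphere. For square $\pm2$, she composes three of Wall's diffeomorphisms \cite{wall1}, each obtained by sweeping a circle over the immersed sphere, and follows the belt sphere through them. For square $\pm1$, she removes the double points by the Norman trick \cite{norman}, reflects in the resulting embedded sphere, and counts the intersections created by an isotopy of $S^3$.

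We keep the outline of her second case, including the use of kinks to balance the double points. The main change is to attach the $2$-handle along a circle \emph{on the immersed sphere}, chosen to separate the two sheets at every double point. The two halves of the sphere then close up to the two embedded spheres that the argument needs. Wall's diffeomorphisms and the Norman trick drop out, and one formula counts the intersections for both values of $d$.

\section{Preliminaries}

Throughout, $X$ is a closed, simply-connected $4$-manifold.

\begin{definition}\label{reflect}
Let $W$ be an h-cobordism from $X$ to $X$, with inclusions $\alpha,\beta\colon X\to W$ of its lower and upper ends. It \bit{corresponds to} the isometry $\beta_*^{-1}\alpha_*$ of $H_2(X)$. This isometry determines $W$ up to diffeomorphism rel boundary \cite{lawson}, \cite{kreck}, so to prove Theorem \ref{main} it is enough to exhibit one suitable $W$. The \bit{reflection} in a class $\sigma$ of square $\pm1$ or $\pm2$ is the isometry
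\[
\rho_\sigma(\xi)=\xi-\frac{2\,\xi\cdot\sigma}{\sigma^2}\,\sigma .
\]
\end{definition}

\begin{definition}\label{complexity}
Consider the handle decompositions of $W$ with only $2$- and $3$-handles in which the attaching spheres $\cA_i$ of the $3$-handles are transverse to the belt spheres $\cB_j$ of the $2$-handles, and $\cA_i\cdot\cB_j=\delta_{ij}$. The \bit{complexity of $W$} is the least value of $\sum_{i,j}\big(|\cA_i\cap\cB_j|-\delta_{ij}\big)$ among them. The \bit{complexity $c_\sigma$ of a class} $\sigma\in H_2(X)$ is the least number of double points, counted without sign, of a generically immersed sphere representing $\sigma$.
\end{definition}

We will use the standard cancelling pair of handles determined by a disk.

\begin{remark}\label{pair}
Let $D\subset X$ be an embedded disk, and let $U$ be a $4$-ball neighborhood of $D$. Frame $\partial D$ by its inward normal in $D$ together with a trivialization of the normal bundle of $D$. This gives a tubular neighborhood $S^1\times D^3\subset U$ of $\partial D$ that meets $D$ in $S^1\times[0,p]$, where $[0,p]$ is the radius ending at a point $p\in S^2$. Attaching a $2$-handle with this framing gives a cobordism $Z$ from $X$ to
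\[
X^\circ=(X-S^1\times\operatorname{int}D^3)\cup(D^2\times S^2),
\]
with belt sphere $\cB=\{0\}\times S^2$. Cap off what remains of $D$ by $D^2\times\{p\}$. The resulting sphere $\cA$ has trivial normal bundle and meets $\cB$ transversally in the single point $(0,p)$. A $3$-handle attached along $\cA$ therefore cancels the $2$-handle \cite[Theorem 5.4]{milnor}. Writing $Z'$ for the trace of the $3$-handle, we have
\[
X\times I=Z\cup_{X^\circ}Z'.
\]

Here $X^\circ=X\#S^2\times S^2$, where the sum is taken in $U$ and the factors are $\cA$ and $\cB$. So there is an orthogonal splitting $H_2(X^\circ)=H_2(X)\oplus\langle a,b\rangle$, with $a=[\cA]$, $b=[\cB]$, $a^2=b^2=0$ and $a\cdot b=1$. A class $\xi$ in the first summand is represented by a surface in $X-U$. This surface misses $\cA$ and $\cB$, so it can be pushed through $Z$ to the lower end of $X\times I$ and through $Z'$ to the upper end. It represents $\xi$ at both ends.
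\end{remark}

The other ingredient is the twist along an embedded sphere. For square $\pm2$ it is the familiar Dehn twist (see \cite{seidel}), and for square $\pm1$ it is an explicit form of the reflection used in \cite{schwartz}, where the corresponding intersection count also appears. Quaternions describe both at once.

\begin{lemma}\label{twist}
Let $\Lambda$ be an embedded sphere in a closed $4$-manifold $M$, whose class $\lambda$ has $d=|\lambda^2|\in\{1,2\}$. Let $\cA,\cB\subset M$ be closed surfaces transverse to each other and to $\Lambda$, with $\cA\cap\cB\cap\Lambda=\emptyset$ and $|\cB\cap\Lambda|=1$. Then some orientation preserving diffeomorphism $T$ of $M$ induces $\rho_\lambda$, and carries $\cB$ to a surface transverse to $\cA$ with
\[
|\cA\cap T(\cB)|=|\cA\cap\cB|+\tfrac2d\,|\cA\cap\Lambda|.
\]
\end{lemma}

\begin{proof}
Choose a tubular neighborhood $N$ of $\Lambda$ that meets $\cA$ and $\cB$ in distinct fibers. Regard $S^3$ as the unit quaternions $q=v+jw$, with $v,w\in\C$. As $N$ has Euler number $\pm d$, it can be identified with the disk bundle
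\[
(S^3\times D^2)\big/\,(qu,z)\sim(q,u^dz)\quad(u\in S^1\subset\C),
\qquad \pi[q,z]=w/v\in\C\cup\{\infty\}.
\]
We arrange that $\cB\cap N$ is the fiber $F$ over $0$, and that $\cA$ misses the fiber over $\infty$.

Every point of $N$ has the form $[q,r]$ with $r\in[0,1]$. Fix a smooth function $\theta(r)$ equal to $\pi/2$ for $r\le\frac13$ and to $0$ for $r\ge\frac23$, with negative derivative in between, and set
\[
T[q,r]=[\,q\,e^{j\theta(r)},\,r\,].
\]
This is well defined and smooth for $r>0$, where the only ambiguity in $q$ is a sign (when $d=2$). Since $uj=j\bar u$, it agrees near $\Lambda$ with the well-defined smooth map $[q,z]\mapsto[qj,\bar z]$. Replacing $\theta$ by $-\theta$ gives a smooth inverse. Extended by the identity outside $N$, the map $T$ is thus an orientation preserving diffeomorphism of $M$.

On $\Lambda$ it is the antipodal map $\zeta\mapsto-1/\bar\zeta$, so $T_*\lambda=-\lambda$. Because $T$ is supported in $N$, each $x\in H_2(M)$ has $T_*x=x+m\lambda$ for some $m$. The equation $T_*x\cdot T_*\lambda=x\cdot\lambda$ gives $m=-2\,x\cdot\lambda/\lambda^2$. Hence $T_*=\rho_\lambda$.

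The points of $F$ are $[1,re^{is}]=[e^{is/d},r]$. Since $e^{is/d}e^{j\theta}=e^{is/d}\cos\theta+j\,e^{-is/d}\sin\theta$, we get
\[
\pi\circ T\,[1,re^{is}]=e^{-2is/d}\tan\theta(r).
\]
So $\pi\circ T$ maps the annulus $\frac13<r<\frac23$ in $F$ onto $\C-\{0\}$ as a smooth covering with $2/d$ sheets, and maps the rest of $F$ to $\{0,\infty\}$. It follows that $T(F)$ meets each of the $|\cA\cap\Lambda|$ fibers in $\cA\cap N$ transversally in $2/d$ points. The points of $\cA\cap\cB$ lie outside $N$, where nothing has moved.
\end{proof}

\section{Results}

\noindent\emph{Proof of Theorem \ref{main}.}
Represent $\sigma$ by a generically immersed sphere with $c_\sigma$ double points. A local kink adds one double point of either desired sign and preserves the homology class. After at most $c_\sigma$ kinks we obtain a sphere $\Sigma$ with $n\le2c_\sigma$ double points whose signs sum to zero.

\smallskip
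\noindent\bit{Step 1: Cut the sphere in two.}
In the domain of the immersion, draw a simple closed curve that separates the two preimages of every double point. (Take the boundary of a thin neighborhood of an arc that passes through one preimage of each and avoids the others.) The immersion is injective on each side of this curve. So $\Sigma$ is the union of two \emph{embedded} disks $D$ and $D'$, which share their boundary and otherwise meet exactly in the $n$ double points.

Apply Remark \ref{pair} to $D$. Since $\Sigma$ is an embedded annulus near $\partial D$, we may choose $S^1\times D^3$ to meet $D'$ in $S^1\times[-p,0]$. Capping off what remains of $D'$ by $D^2\times\{-p\}$ gives an embedded sphere $\Lambda\subset X^\circ$. It meets $\cB$ transversally in the single point $(0,-p)$, and it meets $\cA$ transversally in the $n$ former double points.

Orient $\cA$ and $\Lambda$ compatibly with $\Sigma$, and put $\lambda=[\Lambda]$. The signs of the double points sum to zero, so $\lambda\cdot a=0$. Also $\Lambda$ agrees with $\Sigma$ outside $U$, so $\lambda\cdot\xi=\sigma\cdot\xi$ for all $\xi\in H_2(X)$. Thus $\lambda-\sigma$ is orthogonal to both $H_2(X)$ and $a$, which makes it a multiple of $a$:
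\begin{equation}\label{class}
\lambda\equiv\sigma \pmod a,\qquad\text{and hence}\qquad\lambda^2=\sigma^2.
\end{equation}

\smallskip
\noindent\bit{Step 2: Reglue by the twist.}
By \eqref{class}, Lemma \ref{twist} applies to $\Lambda,\cA,\cB\subset X^\circ$. Let $T$ be the resulting diffeomorphism, and form
\[
W=Z\cup_TZ'
\]
by gluing $x\in X^\circ\subset\partial Z$ to $T(x)\in X^\circ\subset\partial Z'$. This cobordism from $X$ to $X$ has one $2$-handle and one $3$-handle. Viewed in $\partial Z'$, the belt sphere of the first is $T(\cB)$ and the attaching sphere of the second is $\cA$. Since $\lambda\cdot a=0$ we have $T_*a=a$, and so
\[
\cA\cdot T(\cB)=T_*a\cdot T_*b=1.
\]
Therefore the simply-connected manifold $W$ has no homology relative to either end, and is an h-cobordism.

A class $\xi$ at the lower end of $W$ is homologous in $Z$ to $\xi\in H_2(X^\circ)$. This is glued to $T_*\xi=\rho_\lambda(\xi)$, which is congruent to $\rho_\sigma(\xi)$ modulo $a$ by \eqref{class}. In $Z'$ the sphere $\cA$ bounds the core of the $3$-handle, so $T_*\xi$ is homologous there to the class $\rho_\sigma(\xi)$ at the upper end. Hence $W$ corresponds to $\rho_\sigma$.

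Finally, Lemma \ref{twist} gives $|\cA\cap T(\cB)|=1+2n/d$. The complexity of $W$ is therefore at most $2n/d\le4c_\sigma/d$.
\qed

\begin{remark*}
The two cases of the theorem differ only through the degree $2/d$ of the covering in Lemma \ref{twist}. This degree is the coefficient of $\lambda$ in $T_*b=b\pm\frac2d\lambda$.
\end{remark*}

\noindent\bit{Question.} When $\sigma^2=\pm1$, does some other handle decomposition achieve the bound $2c_\sigma$?

\end{document}
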